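\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ee}{\mathbf e}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}

\title{\Large\sf Smooth dependence and a stability criterion for ODE type blowup of the Fujita type heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the stability of blowup for $u_t=\Delta u+|u|^{p-1}u$ in $\R^n$, for all $n\ge1$ and $p>1$. Harada (2024) proved that nondegenerate ODE type blowup at a single point is stable if the solution is of type I and bounded from below. Without these two assumptions, we prove that the blowup time and the blowup point are as smooth in the initial data as the nonlinearity itself, and real analytic if $p$ is an odd integer. This regularity is optimal. We also prove the converse: a degenerate blowup point splits into several points under suitable arbitrarily small perturbations, and the blowup time is differentiable near a given datum only if the blowup is of nondegenerate ODE type at a single point.
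\end{abstract}

\tableofcontents

\section{Introduction}
This paper deals with the Cauchy problem
\begin{equation}\label{eq}
\begin{cases}
u_t=\Delta u+|u|^{p-1}u\qquad\text{in }\R^n\times(0,T(u_0)),\\
u|_{t=0}=u_0\in X=C(\R^n)\cap L^\infty(\R^n),
\end{cases}
\end{equation}
where $n\ge1$, $p>1$, and $T(u_0)\in(0,\infty]$ is the maximal existence time. Put
\[
f(u)=|u|^{p-1}u,\qquad \beta=\tfrac1{p-1},\qquad \kappa=\beta^\beta .
\]
The behavior of $u$ near a point $(a,S)$ is described by the rescaled function
\[
w_{a,S}(z,\tau)=e^{-\beta\tau}u(a+e^{-\tau/2}z,\,S-e^{-\tau}),
\]
which solves
\begin{equation}\label{eqw}
w_\tau=Aw-\beta w+f(w),\qquad A=\Delta-\tfrac z2\cdot\nabla .
\end{equation}
A blowup point $a$ is of ODE type if $w_{a,T(u_0)}\to\pm\kappa$ as $\tau\to\infty$. For $(n-2)p<n+2$ every blowup point is of this type, by Giga-Kohn \cite{GK} and Giga-Matsui-Sasayama \cite{GMS}. For larger $p$ other behaviors occur. At an ODE type point the next term is known from Filippas-Kohn \cite{FK} and Vel\'azquez \cite{V}: up to the sign and a rotation,
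\[
w_{a,T(u_0)}(z,\tau)=\kappa-\frac{\kappa}{4p\tau}\sum_{i=1}^{m}(z_i^2-2)+o(\tau^{-1}),\qquad 0\le m\le n .
\]
The point is called nondegenerate if $m=n$.

Nondegenerate blowup at a single point was shown to be stable by Herrero-Vel\'azquez \cite{HV} for $n=1$, and by Fermanian Kammerer-Merle-Zaag \cite{FMZ} for subcritical $p$ (see also \cite{BK,MZ97}). Harada \cite{H} obtained stability for all $p>1$, for type I solutions that are bounded from below. These results leave two questions.
\begin{enumerate}[(Q1)]
\item How regularly do the blowup time and the blowup point depend on $u_0$?
\item Is nondegeneracy necessary for the blowup to remain at a single point?
\end{enumerate}
Concerning (Q1), the blowup time is continuous for subcritical $p$ (Merle \cite{M}, Quittner \cite{Q}). In that range Groisman-Rossi-Zaag \cite{GRZ} obtained a Lipschitz bound up to a logarithmic factor, and Chaves-Rossi \cite{CR} proved Lipschitz continuity for a special class of data. We know of no earlier result on differentiability of the blowup point, or on higher derivatives of the blowup time. Concerning (Q2), it is shown in \cite{HV} that for $n=1$ a degenerate profile can be perturbed to the nondegenerate one. This does not decide whether all nearby solutions blow up at a single point. We answer both questions.

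\begin{thm}\label{thm1}
Let $n\ge1$ and $p>1$. ODE type blowup at a single point persists under all small perturbations in $L^\infty$ if and only if it is nondegenerate. In that case the blowup time and the blowup point are as smooth in $u_0$ as the function $f$. In general the blowup time is not smoother.
\end{thm}

The precise statements are Theorems \ref{thm2}--\ref{thm4} in the next section.

\section{Notations and main results}
Solutions are always classical and bounded on compact time intervals. We denote by $u$ and $\vp$ the solutions with data $u_0$ and $\vp_0$. We put $T_0=T(\vp_0)$, and $\Phi$ is the rescaled function of $\vp$ at $(0,T_0)$.

Let $\rho=(4\pi)^{-n/2}e^{-|z|^2/4}$. For $q<\infty$ the norm of $L^q_\rho(\R^n)$ is written $\|\cdot\|_q$, and $\|\cdot\|=\|\cdot\|_2$. The space $H^1_\rho$ has the norm $(\|g\|^2+\|\nabla g\|^2)^{1/2}$. The operator $A+1$ has the eigenvalues $1-l/2$ $(l=0,1,\dots)$, and the eigenfunctions are the Hermite polynomials of degree $l$. Let $\pi_l$ be the eigenprojections, $\pi_{\le l}=\pi_0+\dots+\pi_l$ and $\pi_{>l}=1-\pi_{\le l}$. The range of $\pi_2$ consists of the functions
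\[
q_B(z)=z\cdot Bz-2\operatorname{tr}B\qquad(B\text{ a symmetric matrix}).
\]
Computing Gaussian moments gives
\begin{equation}\label{wick}
\pi_2(q_Bq_D)=4q_{BD+DB},\qquad \int q_B(z+a)\rho\,dz=a\cdot Ba .
\end{equation}

We use the following conditions on a solution $u$ and a point $\xi=\xi(u_0)$. Here $w=\pm w_{\xi,T(u_0)}$ for one choice of the sign.
\begin{enumerate}[(c1)]
\item $T(u_0)<\infty$, and $u$ is bounded on $\{|x-\xi|>r\}\times(0,T(u_0))$ for each $r>0$.
\item $\|w(\tau)-\kappa\|_{H^1_\rho}\to0$ as $\tau\to\infty$.
\item $\tau\|w(\tau)-\kappa+\frac{\kappa}{4p\tau}(|z|^2-2n)\|_{H^1_\rho}\to0$ as $\tau\to\infty$.
\end{enumerate}
Let $\cS$ be the set of $u_0\in X$ satisfying (c1) and (c2), and let $\cN\subset\cS$ be the set of those satisfying (c1) and (c3). We also put
\[
\cO=\Bigl\{u_0\in X;\ T(u_0)<\infty,\ \lim_{t\to T(u_0)}(T(u_0)-t)^\beta\|u(t)\|_\infty=\kappa\Bigr\}.
\]

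Let $q>1$ and let $k$ be the largest integer less than $q$. A map between Banach spaces is of class $\cC^q$ if it is $C^k$ and its $k$-th derivative is locally H\"older continuous with exponent $q-k\in(0,1]$. Thus $f$ is of class $\cC^p$. Finally we put
\[
\theta(r)=\frac{r}{1+r}\,\frac1{\log^2(e+1/r)}\qquad(r>0).
\]

\begin{thm}\label{thm2}
Let $n\ge1$, $p>1$ and $\vp_0\in\cN$, with $\xi(\vp_0)=0$. There exist $\delta,C>0$ and $t_0\in(0,T_0)$ such that the following hold on the ball $\|u_0-\vp_0\|_\infty<\delta$ of $X$.
\begin{enumerate}[\rm(i)]
\item $u_0\in\cN$, and $(T(u_0)-t)^\beta\|u(t)\|_\infty\le C$ for $0\le t<T(u_0)$.
\item The map $u_0\mapsto(T(u_0),\xi(u_0))\in\R^{1+n}$ is a submersion of class $\cC^p$. It is real analytic if $p$ is an odd integer or if $\inf\vp_0>0$.
\item For $x\in\R^n$ and $t_0\le t<T_0$,
\begin{multline*}
|u(x+\xi(u_0),t+T(u_0)-T_0)-\vp(x,t)|\\
\le C\|u_0-\vp_0\|_\infty\,(1+|\vp(x,t)|^p)\,\theta(|x|^2+T_0-t).
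\end{multline*}
In particular $\|w_{\xi(u_0),T(u_0)}(\tau)-\Phi(\tau)\|\le C\|u_0-\vp_0\|_\infty\,\tau^{-2}$ for $\tau\ge-\log(T_0-t_0)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm3}
Let $n\ge1$, $p>1$, $\vp_0\in X$ and $T_0<\infty$. Then $T$ is G\^ateaux differentiable at $\vp_0$ if and only if $\vp_0\in\cS$. Moreover the following are equivalent.
\begin{enumerate}[\rm(A)]
\item $\vp_0\in\cN$.
\item $\cS$ contains a neighborhood of $\vp_0$.
\item $T$ is finite and G\^ateaux differentiable in a neighborhood of $\vp_0$.
\end{enumerate}
If $\vp_0\in\cS\setminus\cN$, there are data arbitrarily close to $\vp_0$ whose solutions have at least two blowup points.
\end{thm}

\begin{thm}\label{thm4}
Let $n\ge1$, and assume that $p>1$ is not an odd integer. There is a nonnegative $\vp_0\in\cN$ such that $\lambda\mapsto T(\vp_0+\lambda)$ is not of class $\cC^q$ near $\lambda=0$ for any $q>p$.
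\end{thm}

\begin{rem}
Conditions (c1) and (c3) are the assumptions (a1), (a2) and (a6) of \cite[Theorem 2]{H}. Hence Theorem \ref{thm2} (i) contains that theorem, without its lower bound (a3) and its type I bound (a4). We do not use the results of \cite{H}. For supercritical $p$ such that $2\frac{p+1}{p-1}$ is not an integer, Wang-Wei-Wu \cite{WWW} have already shown that a solution is of one sign and of type I near an ODE type point. The main new assertions here are (ii), (iii) and Theorems \ref{thm3} and \ref{thm4}. Note that (C) assumes nothing about the rate, the sign or the blowup set. For odd $p$ it follows that $T$ is analytic on every open set on which it is finite and differentiable.
\end{rem}

\begin{rem}
We prove Theorem \ref{thm2} by the implicit function theorem, in a space whose weight is the right-hand side of (iii). The linearized equation is inverted by spectral estimates for $|x|\le R\sqrt{T_0-t}$ and by an explicit supersolution elsewhere. For the splitting in Theorem \ref{thm3}, we suppose that all nearby solutions blow up at one point. A degree argument then keeps this point fixed while we make the solution convex in a degenerate direction. The resulting solution would have to blow up before its blowup time.
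\end{rem}

\begin{rem}
Several tools are taken from earlier work. Proposition \ref{class} is a form of the classification in \cite{FK,V}. Propositions \ref{liou} and \ref{unif} follow the Liouville theorem and the ODE localization of Merle-Zaag \cite{MZ} and their extensions \cite{FMZ,CMR,WWW}. We prove them in the appendices, since we need all $p>1$ and no sign condition. The rate $\tau^{-2}$ for the difference of two solutions appears in \cite{FZ}. Comparison with $|u|^p$ goes back to Friedman-McLeod \cite{FM}, and the instability of nonconstant self-similar solutions is studied in \cite{WWW0}. The use of backward uniqueness to produce perturbations is due to \cite{HV}. For mean curvature flow, perturbations by linear modes are used by Sz\'ekelyhidi \cite{Sz}, and a stability theorem for nondegenerate neckpinches is proved in \cite{CDS}.
\end{rem}

\section{Preliminary}
We recall that $T$ is lower semicontinuous and that $\|u(t)\|_\infty\ge\kappa(T(u_0)-t)^{-\beta}$. Since $f'$ is locally H\"older continuous, a local bound for $u$ gives interior H\"older bounds for $u,\nabla u,\nabla^2u,u_t$ and $\nabla u_t$. We put
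\[
L=\pa_t-\Delta-f'(u),
\]
and denote by $v_h$ the solution of $Lv=0$, $v(0)=h\in X$. It is the derivative of $u$ with respect to $u_0$ in the direction $h$. By convexity, $L(|u|^p)\le0$ in the sense of distributions. Therefore
\begin{equation}\label{FM}
v_1\ge1,\qquad \|u_0\|_\infty^p\,v_1\ge|u|^p .
\end{equation}

\subsection{The flow before blowup}
\begin{lem}\label{flow}
The map $(u_0,a,t)\mapsto u(\cdot+a,t)\in X$ is of class $\cC^p$ for $0<t<T(u_0)$. It is analytic if $p$ is an odd integer, and for every $p$ on the set $\inf u_0>0$.
\end{lem}
\begin{proof}
We use the parameter trick of \cite{An}. The function $y(x,r)=u(x+ra,rt)$, $0\le r\le1$, satisfies
\[
y(r)=G_r*u_0+t\int_0^rG_{r-r'}*f(y(r'))\,dr',\qquad G_r(x)=(4\pi rt)^{-\frac n2}e^{-\frac{(x+ra)\cdot(x+ra)}{4rt}} .
\]
The kernel is holomorphic in $(a,t)$ for $\operatorname{Re}t>0$, and its $L^1$ norm is locally bounded uniformly in $r$. So both linear operators in this equation are analytic in $(a,t)$. On bounded continuous functions the map $y\mapsto f(y)$ has the stated regularity. The linearized equation is of Volterra type, hence invertible, and the implicit function theorem applies.
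\end{proof}

\begin{lem}\label{dense}
For $0<t_1<T(u_0)$, the set $\{v_h(t_1);\ h\in C_0(\R^n)\}$ is dense in $C_0(\R^n)$.
\end{lem}
\begin{proof}
Suppose that a finite measure annihilates this set. The solution of $-y_t=\Delta y+f'(u)y$ with this measure as datum at $t_1$ lies in $H^1(\R^n)$ for $t<t_1$, and $y(0)=0$. Backward uniqueness holds for $L^2$ solutions of the heat equation with a bounded potential \cite{LM}. Hence $y=0$, and the measure vanishes.
\end{proof}

\subsection{Energy estimates}
The Giga-Kohn energy
\[
E[w]=\int\Bigl(\tfrac12|\nabla w|^2+\tfrac\beta2w^2-\tfrac1{p+1}|w|^{p+1}\Bigr)\rho\,dz
\]
satisfies $\frac d{d\tau}E[w]=-\|w_\tau\|^2$ along \eqref{eqw}. We have $E[\kappa]=\frac{p-1}{2(p+1)}\kappa^{p+1}$ and $E[w]\le E[\kappa]+\frac12\|\nabla w\|^2$. Multiplying \eqref{eqw} by $w$ gives
\begin{equation}\label{vir}
\begin{aligned}
\tfrac12\tfrac d{d\tau}\|w\|^2&=-2E[w]+\tfrac{p-1}{p+1}\|w\|_{p+1}^{p+1}\\
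&=-(p+1)E[w]+\tfrac{p-1}2(\|\nabla w\|^2+\beta\|w\|^2).
\end{aligned}
\end{equation}
If $w$ exists for all later $\tau$, then
\begin{equation}\label{crit}
(\|w(\tau)\|/\kappa)^{p+1}\le E[w(\tau)]/E[\kappa],
\end{equation}
since otherwise the first identity and Jensen's inequality force $\|w\|$ to blow up. The next lemma is a standard $\ep$-regularity statement (compare \cite{CDZ}).

\begin{lem}\label{epsreg}
There are $\ep_1,C>0$ with the following property. Let $u$ be a solution on $\R^n\times[t_0,t_1)$, where $t_1\le t_0+r^2$, and let
\[
r^{4\beta-n}\int(r^2|\nabla u|^2+u^2)(x,t_0)\,e^{-\frac{|x-x_0|^2}{8r^2}}dx\le\ep_1 .
\]
Then $|u|\le Cr^{-2\beta}$ for $|x-x_0|\le r$ and $t_0+r^2/4\le t<t_1$.
\end{lem}
\begin{proof}
We may take $r=1$ and $(x_0,t_0)=(0,0)$. For $|a|\le2$ and $\frac18\le S<t_1$, the initial energy of $w_{a,S}$ is at most $C\ep_1$. By \eqref{crit}, $\|w_{a,S}(\tau)\|^{p+1}\le C\ep_1$ for all $\tau\ge-\log S$.

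Put $d(x,t)=\min\{2-|x|,\sqrt{t-1/8}\}$. Given $t'<t_1$, let $(a,S)$ maximize $d^{2\beta}|u|$ on $\{|x|\le2\}\times[\frac18,t']$, and write $|u(a,S)|=\lambda^{-2\beta}$. Suppose that $\lambda\le d(a,S)/2$. Then $|u|\le(2/\lambda)^{2\beta}$ for $|x-a|\le\lambda$, $S-\lambda^2\le t\le S$. Interior estimates give $|u(x,S-c^2\lambda^2)|\ge\frac12\lambda^{-2\beta}$ for $|x-a|\le c\lambda$, with $c=c(n,p)>0$. This contradicts the smallness of $\|w_{a,S}\|$ if $\ep_1$ is small. Hence $d^{2\beta}|u|\le4^\beta$.
\end{proof}

\subsection{Linear estimates}
Consider
\begin{equation}\label{lin}
g_\tau=(A+1+P)g+F,\qquad |P(z,\tau)|\le M .
\end{equation}
The difference of two bounded solutions $w,w'$ of \eqref{eqw} solves \eqref{lin} with $F=0$ and $P=\frac{f(w)-f(w')}{w-w'}-f'(\kappa)$. Here $|P|\le C(|w-\kappa|+|w'-\kappa|)$. In particular $W=w-\kappa$ solves such an equation. It also satisfies
\begin{equation}\label{eqW}
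W_\tau=(A+1)W+N,\qquad N=f(w)-f(\kappa)-f'(\kappa)W=\tfrac p{2\kappa}W^2+O(|W|^3).
\end{equation}

The semigroup $e^{rA}$ is a contraction on $L^q_\rho$, and $\|\nabla e^{rA}g\|_q\le Cr^{-1/2}\|g\|_q$ for $q=2,4$. By Nelson's hypercontractivity theorem \cite{N}, $\|e^{2A}g\|_8\le\|g\|$. Comparison and Duhamel's formula give
\begin{equation}\label{smooth}
\begin{aligned}
&\|g(\tau)\|_4+\|\nabla g(\tau)\|_4\le C\|g(\tau-3)\|+C\sup_{[\tau-3,\tau]}\|F\|_4,\\
&\|g(\tau)\|_8\le C\|g(\tau-3)\|\qquad\text{if }F=0 .
\end{aligned}
\end{equation}
For each $\ep>0$ there is $\eta>0$ such that
\begin{equation}\label{form}
\|Pg\|\le\ep\|g\|_{H^1_\rho}\qquad\text{if }|P|\le M,\ \|P\|\le\eta .
\end{equation}
Indeed, $\|P\pi_{>l}g\|\le M(2/l)^{1/2}\|\nabla g\|$ and $\|P\pi_{\le l}g\|\le C_l(M\eta)^{1/2}\|g\|$ for every $l\ge1$. For $\delta>0$ put
\[
Q_l^\delta(g)=\|\pi_{\le l}g\|^2-\delta\|\pi_{>l}g\|^2 .
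\]

\begin{lem}\label{cone}
Let $l\ge0$, $\delta>0$ and $\frac{1-l}2<\omega<1-\frac l2$. There is $\eta=\eta(n,M,l,\delta,\omega)>0$ such that, if $F=0$ and $\|P\|\le\eta$ on an interval, then $e^{-2\omega\tau}Q$ is nondecreasing there, where $Q=Q_l^\delta(g(\tau))$. Moreover the following hold.
\begin{enumerate}[\rm(i)]
\item On $[\tau_0,\infty)$, either $Q\le0$ throughout and $\|g\|\le Ce^{\omega\tau}$, or $Q>0$ and $\|g\|\ge ce^{\omega\tau}$ for all large $\tau$.
\item On $(-\infty,\tau_0]$, either $Q\ge0$ throughout and $\|g\|\le Ce^{\omega\tau}$, or $Q<0$ and $\|g\|\ge ce^{\omega\tau}$ for all large $-\tau$.
\end{enumerate}
\end{lem}
\begin{proof}
The number $\omega$ lies in the gap between the $l$-th and the next eigenvalue of $A+1$. Hence $\frac12Q'-\omega Q\ge2c\|g\|_{H^1_\rho}^2-C\|Pg\|\|g\|\ge c\|g\|^2$ by \eqref{form}. In the first alternative of (i) or (ii), integration gives $\int e^{-2\omega\tau}\|g\|^2d\tau<\infty$. This implies the pointwise bound, because $\frac d{d\tau}\|g\|\le(1+M)\|g\|$. The second alternative follows from the monotonicity.
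\end{proof}

\section{Key estimates for rescaled solutions}
\subsection{Solutions near the constant}
The next two propositions are proved in Appendix \ref{appA}.

\begin{pro}\label{class}
Let $w$ be a bounded solution of \eqref{eqw} with $\|w(\tau)-\kappa\|\to0$ as $\tau\to\infty$. There is an orthogonal projection $\Pi$ of $\R^n$ such that $\Upsilon=w-\kappa+\frac\kappa{4p\tau}q_\Pi$ satisfies, for large $\tau$,
\[
\|\Upsilon\|_4+\|\nabla\Upsilon\|_4\le C\tau^{-3/2},\qquad\|w-\kappa\|_8\le C\tau^{-1}.
\]
If $\Pi=0$, then $\|w-\kappa\|_{H^1_\rho}\le Ce^{-3\tau/8}$.
\end{pro}

For such a solution, (c3) means that $\Pi=I$.

\begin{pro}\label{liou}
There is $\ep_0>0$ with the following property. Let $u$ be a solution on $\R^n\times(-\infty,t_1)$, $t_1\le0$, with $|u|\le M(-t)^{-\beta}$. Assume that
\begin{enumerate}[\rm(i)]
\item $t_1=0$, or $\|w_{a,0}(\tau)\|\le\kappa$ for all $a$ and $\tau$;
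\item $M\le\kappa+\ep_0$, or all limit points of $w_{0,0}(\tau)$ as $\tau\to-\infty$ are constant.
\end{enumerate}
Then $u$ depends only on $t$, and $|u|\le\kappa(-t)^{-\beta}$.
\end{pro}

The function $N$ in \eqref{eqW} is nonnegative for $w\ge-\kappa$ and positive at $w=-\kappa$. We take $\ep_0$ so small that $N\ge0$ for $|w|\le\kappa+\ep_0$.

The following estimate is used in the proofs of both Theorem \ref{thm2} and Theorem \ref{thm3}.

\begin{pro}\label{slow}
Let $\Pi$ be an orthogonal projection. Put $\nu=2$ if $\Pi=I$, and $\nu=0$ otherwise. Let $g$ solve \eqref{lin} on $[\tau_0,\tau_1]$, with
\[
\|P+\tfrac1{4\tau}q_\Pi\|_4\le M\tau^{-4/3},\qquad\|\pi_{\le1}g(\tau_1)\|\le\|\pi_{>1}g(\tau_1)\| .
\]
Put $m_0=\tau_0^\nu\|g(\tau_0)\|_4+\sup\tau^{\nu+2}\|F\|_4$ and $\pi_2g=q_{D(\tau)}$. There are $C$ and $\bar\tau$, depending only on $n$ and $M$, such that if $\tau_0\ge\bar\tau$, then on $[\tau_0,\tau_1]$
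\begin{align*}
\tau^\nu\|g\|_4&\le Cm_0,\\
\tau^\nu\|\pi_{\le1}g\|&\le Cm_0(\tau^{-1}+e^{-(\tau_1-\tau)/2}),\\
\tau^\nu\|\pi_{>2}g\|&\le Cm_0(\tau^{-1}+e^{-(\tau-\tau_0)/4}).
\end{align*}
If $\ee$ is a unit vector with $\Pi\ee=0$, then also $|\ee\cdot(D(\tau)-D(\tau_0))\ee|\le Cm_0\tau_0^{-1/3}$.
\end{pro}
\begin{proof}
Put $m=m_0+\sup\tau^\nu\|g\|$. By \eqref{smooth}, and by the $L^4_\rho$ bound of the semigroup when $\tau\le\tau_0+3$, we have $\|g\|_4\le Cm\tau^{-\nu}$. Hence $\|Pg+F\|\le Cm\tau^{-\nu-1}$. We integrate the equation for $\pi_{>2}g$ forward from $\tau_0$, and that for $\pi_{\le1}g$ backward from $\tau_1$. This gives
\begin{align*}
\tau^\nu\|\pi_{>2}g\|&\le m_0e^{-(\tau-\tau_0)/4}+Cm\tau^{-1},\\
\tau^\nu\|\pi_{\le1}g\|&\le\tau_1^\nu\|\pi_{\le1}g(\tau_1)\|e^{-(\tau_1-\tau)/2}+Cm\tau^{-1}.
\end{align*}
By \eqref{wick},
\[
D'=-\tau^{-1}(\Pi D+D\Pi)+\mathcal E,\qquad|\mathcal E|\le C\tau^{-1}\|g-\pi_2g\|+Cm\tau^{-\nu-4/3}.
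\]
The two preceding bounds imply $\int_{\tau_0}^{\tau_1}\tau^\nu|\mathcal E|\,d\tau\le Cm\tau_0^{-1/3}$. Since $\operatorname{tr}((\Pi D+D\Pi)D)\ge\nu\operatorname{tr}D^2$, we obtain $\tau^\nu|D|\le Cm_0+Cm\tau_0^{-1/3}$. So the same bound holds for $\tau^\nu\|\pi_{>1}g\|$, and by the condition at $\tau_1$ it holds for $\tau^\nu\|\pi_{\le1}g\|$. Thus $m\le Cm_0$ for large $\tau_0$. The last assertion follows from $\ee\cdot D'\ee=\ee\cdot\mathcal E\ee$.
\end{proof}

\subsection{Uniform ODE behavior}
From now on $s=T(u_0)-t$ denotes the remaining time. The quantity
\[
J[u]=|\nabla u|^{\frac2{p+1}}+|\Delta u|^{\frac1p}+|\nabla u_t|^{\frac2{3p-1}}
\]
scales like $u$. The next proposition is proved in Appendix \ref{appB}.

\begin{pro}\label{unif}
We have $\cS\subset\cO$. For each $\vp_0\in\cO$ there are a ball $\cU\subset X$ centered at $\vp_0$ and a time $t_*>0$ with the following properties. For $u_0\in\cU$ we have $t_*<T(u_0)<T_0+1$, the solutions are uniformly bounded on $[0,t_*]$, and for $t_*\le t<T(u_0)$ and every $\ep>0$,
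\begin{equation}\label{ode}
|u|\le(\kappa+\ep_0)s^{-\beta},\qquad J[u]\le\ep|u|+C_\ep .
\end{equation}
The constant $C_\ep$ does not depend on $u_0$.
\end{pro}

In the rest of this section we fix $\vp_0\in\cO$, and all estimates are uniform for $u_0\in\cU$ and $t\ge t_*$. Choose $K$ such that $|\Delta u|\le\frac12|u|^p$ where $|u|\ge K$. Let $0\le\chi\le1$ be smooth, with $\chi=0$ on $[0,K]$ and $\chi=1$ on $[2K,\infty)$. Put
\[
\psi=\chi(|u|)\,|u_t|+1-\chi(|u|).
\]
Then $\psi$ is comparable to $1+|u|^p$, and $\psi/|u|^p\to1$ as $|u|\to\infty$. We have $L\psi=0$ where $|u|>2K$. Elsewhere $L\psi$ is bounded, by \eqref{ode} and $Lu_t=0$. Hence for any function $v$ the quotient $V=v/\psi$ satisfies
\begin{equation}\label{eqV}
V_t-\Delta V-b\cdot\nabla V+\gamma V=\frac{Lv}\psi,\qquad|\gamma|\le C,\quad|b|\le\ep s^{-1/2}+C_\ep,
\end{equation}
where $b=2\nabla\psi/\psi$, $\gamma=L\psi/\psi$, and $\ep>0$ is arbitrary.

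\begin{lem}\label{lemV}
Let $t_1\ge t_*$ and $Lv=0$ on $[t_1,T(u_0))$. Then for $t_1\le t<t'<T(u_0)$,
\[
\|V(t)\|_\infty\le C\|V(t_1)\|_\infty,\qquad\|V(t')-V(t)\|_\infty\le Cs^{1/4}\|V(t_1)\|_{C^1},
\]
with $C$ independent of $t_1$. In particular $V(t)$ has a uniform limit as $t\to T(u_0)$.
\end{lem}
\begin{proof}
The first bound is the maximum principle. Let $\|V(t_1)\|_{C^1}=1$ and write $T=T(u_0)$. There is $s_\ep>0$ such that $|b|\le2\ep s^{-1/2}$ for $s\le s_\ep$. While $s\ge s_\ep$ the coefficients are bounded, and so is $\nabla V$. Afterwards Duhamel's formula gives
\[
\|\nabla V(t)\|_\infty\le C_\ep+C\ep\int_{t_1}^t(t-r)^{-\frac12}(T-r)^{-\frac12}\|\nabla V(r)\|_\infty\,dr .
\]
Since $\int_{-\infty}^t(t-r)^{-1/2}(T-r)^{-3/4}dr=Cs^{-1/4}$, a small $\ep$ yields $\|\nabla V(t)\|_\infty\le Cs^{-1/4}$. Hence $|V_t-\Delta V|\le Cs^{-3/4}$, and Duhamel's formula on $[t,t']$ gives the second bound.
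\end{proof}

\subsection{First order expansion of the blowup time}
Put
\[
U(x,t)=\int_{|u(x,t)|}^\infty\frac{dr}{1+r^p}.
\]
Then $U\sim\beta|u|^{1-p}$ as $|u|\to\infty$. By \eqref{ode} and Lemma \ref{lemV}, the derivatives of $U$ with respect to $x$, $t$ and $u_0$ are bounded, and
\begin{equation}\label{Ut}
U_t=-1+o(1)\qquad\text{uniformly as }U\to0 .
\end{equation}
Let $U_*(x)=\lim_{t\to T(u_0)}U(x,t)$. Then $\inf U_*=0$, and \eqref{Ut} gives
\begin{equation}\label{infU}
U(x,t)\ge\min\{c,U_*(x)\},\qquad\inf_xU(x,t)=(1+o(1))s\quad\text{as }s\to0 .
\end{equation}
In particular $\cU\subset\cO$. Also, $u$ is bounded on $\Omega\times(0,T(u_0))$ if and only if $\inf_\Omega U_*>0$, so the blowup points are the zeros of $U_*$.

For the solution $\vp$ and $h\in X$ we put
\[
\ell_x(h)=\pm\lim_{t\to T_0}\frac{v_h(x,t)}{\psi(x,t)} .
\]
Where $U_*(x)$ is small we take the sign of $\vp(x,t)$ for $t$ near $T_0$. Elsewhere the sign is irrelevant. By \eqref{FM}, Lemma \ref{lemV} and the bound $|v_h(t)|\le C_te^{t\Delta}|h|$,
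\begin{equation}\label{local}
\begin{gathered}
|\ell_x(h)|\le C\|h\|_\infty,\qquad|\ell_x(1)|\ge c,\\
|\ell_x(h)|\le o(1)\|h\|_\infty\quad\text{if $h=0$ within distance $R$ of $x$},
\end{gathered}
\end{equation}
where $o(1)\to0$ as $R\to\infty$, uniformly in $x$.

\begin{pro}\label{expand}
\begin{enumerate}[\rm(i)]
\item $T$ is Lipschitz on $\cU$, and $U_*$ is Lipschitz in $(u_0,x)$.
\item As $\tau\to\infty$, we have $|w_{a,T(u_0)}(0,\tau)|\to\kappa$ and $\|\nabla w_{a,T(u_0)}(\tau)\|_\infty\to0$, uniformly for $u_0\in\cU$ and blowup points $a$ of $u$.
\item With $U_*$ associated with $\vp$,
\[
T(\vp_0+h)=T_0+\inf_x\{U_*(x)-\ell_x(h)\}+o(\|h\|_\infty).
\]
\end{enumerate}
\end{pro}
\begin{proof}
On a segment of length $d$ in $\cU$, the lower semicontinuous function $T$ attains its minimum $T_1$. For $t<T_1$, the quantity $\inf_xU(x,t)$ varies by at most $Cd$ along the segment. It is comparable to $T(u_0)-t$. Letting $t\to T_1$, we get $T-T_1\le Cd$ on the segment. This proves (i). Part (ii) follows from \eqref{Ut} and \eqref{ode}.

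For (iii), put $d=\|h\|_\infty$ and $t=T_0-Kd$, where $K$ exceeds the Lipschitz constant of $T$. Let $U^h$ correspond to $\vp_0+h$. By \eqref{infU},
\[
T(\vp_0+h)-t=\inf_xU^h(x,t)+o(d).
\]
Since $|U^h(x,t)-U_*(x)|+|\ell_x(h)|\le Cd$, both this infimum and the one in (iii) may be restricted to a set $\{U_*\le C'd\}$. On that set $U^{\lambda h}(x,t)=O(d)$ for $0\le\lambda\le1$. So these solutions are large at $(x,t)$ and have the sign of $\vp$.

At any fixed time before $T_0$, the operator $h\mapsto v_h/\psi$ depends continuously on $u_0$ in the operator norm. Together with Lemma \ref{lemV}, this gives $\pa_\lambda U^{\lambda h}(x,t)=-\ell_x(h)+o(d)$ uniformly on the set. With \eqref{Ut} we obtain $U^h(x,t)=U_*(x)+T_0-t-\ell_x(h)+o(d)$, which proves (iii).
\end{proof}

By (ii) and Proposition \ref{unif}, $\cS$ consists exactly of the data in $\cO$ that satisfy (c1).

\section{Proof of Theorem \ref{thm2}}
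We may assume that $\Phi\to+\kappa$. In this section $L$, $\psi$, $U$ and $s$ refer to $\vp$, and $z=x/\sqrt s$, $\tau=-\log s$.

\begin{lem}\label{upper}
Let $\vp_0\in\cO$, and let $\Phi$ satisfy {\rm(c3)}. Then $|\vp(x,t)|^{p-1}\le C|x|^{-2}\log^2|x|$ for small $x\ne0$ and all $t<T_0$.
\end{lem}
\begin{proof}
Write $x=e^{-\tau_1/2}a$ with $|a|=K$, and put $W=w_{x,T_0}-\kappa$. Since $\|g(\cdot+a)\|\le C_K\|g\|_4$, Proposition \ref{class} gives
\[
\tau_1W(\tau_1)=-\tfrac\kappa{4p}(K^2+2a\cdot z+q_I)+o(1)\quad\text{in }L^2_\rho\qquad(x\to0).
\]
Fix $K$ so large that $Q_0^1(W(\tau_1))\ge\tau_1^{-2}$ for small $x$, and fix a small $\eta>0$. By Lemma \ref{cone}, $\|W(\tau)\|\ge\tau_1^{-1}e^{3(\tau-\tau_1)/4}$ as long as $\|W\|\le\eta$. Hence $\|W(\tau_2)\|=\eta$ for some $\tau_2\in(\tau_1,\tau_1+\frac43\log\tau_1)$.

Since $\|\nabla\Phi\|_\infty\to0$ and $\|\Phi\|_\infty\to\kappa$, we have $W(0,\tau_2)=-\eta+o(1)$. Thus $U(x,T_0-e^{-\tau_2})=(1+c+o(1))e^{-\tau_2}$ with a fixed $c>0$. By \eqref{Ut},
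\[
U_*(x)\ge\tfrac c2e^{-\tau_2}\ge c'|x|^2|\log|x||^{-4/3}.
\]
The lemma follows from \eqref{infU}.
\end{proof}

Put $\Theta=\theta(|x|^2+s)$. The function $\theta$ is increasing and bounded, and it satisfies $r\theta'+r^2|\theta''|\le C\theta$, $\theta(r)\le r$, and $\theta(\lambda r)\le C\lambda^2\theta(r)$ for $\lambda\ge1$. Lemma \ref{upper}, (c1) and \eqref{ode} therefore give, for $t$ near $T_0$,
\begin{equation}\label{key}
(1+|\vp|)^{p-1}\le\frac C{s+\Theta},\qquad\frac\Theta s\le\frac{C(1+|z|^2)^2}{\tau^2}.
\end{equation}
Let $Y$ and $Z$ be the Banach spaces of continuous functions on $\R^n\times[t_0,T_0)$ with the norms
\[
\|v\|_Y=\sup\frac{|v|}{\psi\Theta},\qquad\|F\|_Z=\sup\frac{(s+\Theta)^2|F|}{\psi\Theta^2}.
\]

\begin{pro}\label{inverse}
Let $t_0$ be close enough to $T_0$. For $y\in X$ and $F\in Z$ there is a unique $(v,\sigma,\xi)\in Y\times\R\times\R^n$ such that, in the mild sense,
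\[
Lv=F,\qquad v(t_0)=y+\sigma\vp_t(t_0)+\xi\cdot\nabla\vp(t_0).
\]
The linear map $\mathcal K:(y,F)\mapsto(v,\sigma,\xi)$ is bounded. If $F=0$, then $|\sigma|+|\xi|\le C\|\tilde y\|_4$, where $\tilde y(z)=(T_0-t_0)^\beta y(z\sqrt{T_0-t_0})$.
\end{pro}
\begin{proof}
\emph{Step 1: choice of $(\sigma,\xi)$.} The function $g(z,\tau)=s^\beta v(x,t)$ solves \eqref{lin} with $P=f'(\Phi)-f'(\kappa)$ and the source $\tilde F=s^{\beta+1}F$. We have $|P-\frac p\kappa(\Phi-\kappa)|\le C|\Phi-\kappa|^2$. So Proposition \ref{class} and \eqref{key} give
\[
\|P+\tfrac1{4\tau}q_I\|_4\le C\tau^{-3/2},\qquad|\tilde F|\le C\|F\|_Z\,\tau^{-4}(1+|z|^2)^4 .
\]
Since $L\vp_t=L\pa_i\vp=0$, the parameters contribute to $g$ the term
\begin{equation}\label{modes}
\sigma e^\tau\zeta+e^{\tau/2}\xi\cdot\nabla\Phi,\qquad\zeta=\Delta\Phi+f(\Phi).
\end{equation}
As $\tau\to\infty$ we have $\zeta\to\kappa^p$ and $\tau\pa_i\Phi\to-\frac\kappa{2p}z_i$ in $L^4_\rho$. Hence, for large $\tau$, the projection $\pi_{\le1}$ maps the span of $\zeta(\tau)$ and the $\pa_i\Phi(\tau)$ bijectively onto the affine functions. On this span $\|\cdot\|_4\le C\|\pi_{\le1}\cdot\|$, with $C$ independent of $\tau$. In particular \eqref{modes} is unbounded in $L^2_\rho$ unless $(\sigma,\xi)=0$. Since $v\in Y$ implies $\|g\|\le C\tau^{-2}$, uniqueness follows.

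Let $\tau_0=-\log(T_0-t_0)$. For $\tau_1\ge2\tau_0$ choose $(\sigma,\xi)$ such that $\pi_{\le1}g(\tau_1)=0$. Proposition \ref{slow} with $\nu=2$ gives $\tau_0^2\|\pi_{\le1}g(\tau_0)\|\le Cm_0/\tau_0$. As $g(\tau_0)-\tilde y$ belongs to the above span, $\|g(\tau_0)\|_4\le C\|\tilde y\|_4+C\|\pi_{\le1}g(\tau_0)\|$. For large $\tau_0$ we conclude that
\[
m_0\le C(\tau_0^2\|\tilde y\|_4+\|F\|_Z).
\]
We now fix $t_0$, and allow constants to depend on it. Letting $\tau_1\to\infty$ along a subsequence, we find $(\sigma,\xi)$ with
\begin{equation}\label{inner}
|\sigma|+|\xi|+\sup_{\tau\ge\tau_0}\tau^2\|g(\tau)\|\le C(\|\tilde y\|_4+\|F\|_Z).
\end{equation}

\emph{Step 2: the pointwise bound.} Let $\|y\|_\infty+\|F\|_Z\le1$ and $V=v/\psi$. By \eqref{inner} and local parabolic estimates, $|g|\le C_R\tau^{-2}$ for $|z|\le R$. In this region $\psi\ge c_Rs^{-\beta-1}$ and $\Theta\ge cs\tau^{-2}$, so $|V|\le C_R\Theta$. Also $|V(t_0)|\le C\Theta$ on $\R^n$.

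In the region $|z|\ge R\ge1$, the weight $\Theta$ is comparable to $\theta_0=\theta(|x|^2)$. There we put
\[
G=\theta_0\,(2-|z|^{-1/2})+\frac{\theta_0^2}{s+\theta_0}.
\]
Then $\theta_0\le G\le3\theta_0$ and $|x||\nabla_x G|+|x|^2|\Delta_x G|\le C\theta_0$. Since $|b|\le Cs^{-1/2}$,
\[
G_t=\frac{\theta_0}{4s|z|^{1/2}}+\frac{\theta_0^2}{(s+\theta_0)^2},\qquad|\Delta G|+|b\cdot\nabla G|\le\frac{C\theta_0}{s|z|}.
\]
Fix $R$ so large that the first term of $G_t$ dominates the last bound. The second term is at least $c|F|/\psi$. Hence $C_1e^{C_2t}G$ is a supersolution of \eqref{eqV} for $\pm V$ in $|z|>R$, if $C_1$ and $C_2$ are large. It dominates $|V|$ on the parabolic boundary. On compact time intervals $V$ and the coefficients are bounded, so the maximum principle gives $|V|\le C\Theta$.
\end{proof}

We also take $t_0$ so close to $T_0$ that $\vp\ge1$ for $|x|\le r_0$, $t\ge t_0$, with some $r_0>0$. This is possible because $U$ is Lipschitz and $U_*(0)=0$.

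\begin{lem}\label{nem}
The map $\mathcal R(v)=f(\vp+v)-f(\vp)-f'(\vp)v$ is of class $\cC^p$ from a neighborhood of $0\in Y$ into $Z$, and $\mathcal R(0)=0$, $D\mathcal R(0)=0$. It is analytic if $p$ is an odd integer or $\inf\vp_0>0$.
\end{lem}
\begin{proof}
By a partition of unity in $x$, it suffices to consider two regions. For $|x|\ge r_0/2$, the solution $\vp$ is bounded and both weights are comparable to $1$. There $\mathcal R$ has the regularity of $f$. Note that $\vp\ge\inf\vp_0$ if this infimum is positive.

For $|x|\le r_0$ we have $\mathcal R(v)=\vp^{p-2}v^2\,\mathsf n(v/\vp)$, where $\mathsf n(r)=r^{-2}((1+r)^p-1-pr)$ is analytic near $0$. By \eqref{key},
\[
\frac{\psi\Theta}\vp\le C,\qquad\vp^{p-2}(\psi\Theta)^2\le\frac{C\psi\Theta^2}{(s+\Theta)^2}.
\]
So in this region $\mathcal R$ is a convergent power series from $Y$ to $Z$, beginning with a quadratic term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
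Put
\[
y(u_0,\sigma,\xi)=u(\cdot+\xi,t_0+\sigma)-\vp(t_0)-\sigma\vp_t(t_0)-\xi\cdot\nabla\vp(t_0),
\]
and consider the equation
\[
(v,\sigma,\xi)=\mathcal K\bigl(y(u_0,\sigma,\xi),\mathcal R(v)\bigr).
\]
At $u_0=\vp_0$ and $(v,\sigma,\xi)=0$, the right-hand side and its derivative in $(v,\sigma,\xi)$ vanish. By Lemmas \ref{flow} and \ref{nem}, the implicit function theorem gives a solution $(v,\sigma,\xi)(u_0)$ with the regularity stated in (ii). In particular $\|v\|_Y\le C\|u_0-\vp_0\|_\infty$.

The function $\vp+v$ solves the nonlinear equation on $[t_0,T_0)$ with the datum $u(\cdot+\xi,t_0+\sigma)$. By uniqueness,
\[
u(x+\xi,t+\sigma)=\vp(x,t)+v(x,t).
\]
For small $\delta$, \eqref{key} gives $|v|\le\frac12(1+|\vp|)$. Hence $T(u_0)=T_0+\sigma$, and $u$ satisfies (c1) at $\xi$ and the bound in (i). The bound for $\|v\|_Y$ and \eqref{key} give (iii). By (iii), the projection associated with $w_{\xi,T(u_0)}$ in Proposition \ref{class} is $I$. So $u_0\in\cN$.

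Finally, the derivative of $(\sigma,\xi)$ at $\vp_0$ in the direction $h$ is the $\R^{1+n}$ component of $\mathcal K(v_h(t_0),0)$. This component of $\mathcal K(y,0)$ takes every value, as is seen from $y=-\sigma\vp_t(t_0)-\xi\cdot\nabla\vp(t_0)$. It is continuous for the norm $\|\tilde y\|_4$, and by Lemma \ref{dense} the functions $v_h(t_0)$ are dense for this norm. Hence the derivative is onto at $\vp_0$, and also nearby.
\end{proof}

\section{Proof of Theorem \ref{thm3}}
\subsection{Differentiability at one datum}
\begin{pro}\label{lip}
Let $T_0<\infty$. If $T(\vp_0+\lambda)\ge T_0-K|\lambda|$ for some $K>0$ and all small $\lambda\in\R$, then $\vp_0\in\cO$.
\end{pro}
\begin{proof}
Let $u^\lambda$ be the solution with the datum $\vp_0+\lambda$, and let $s=T_0-t$ be small. Then $u^\lambda(x,t)$ is finite for $|\lambda|<s/K$, and $\pa_\lambda u^\lambda\ge c|u^\lambda|^p$ by \eqref{FM}. We integrate this inequality in $\lambda$, forward where $u^\lambda>0$ and backward where $u^\lambda<0$. This gives $|u^\lambda(x,t)|\le Cs^{-\beta}$ for $|\lambda|\le s/(2K)$. In particular $\vp$ is of type I.

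Let $\vp_\pm=\max\{\pm\vp,0\}$, and let $v^\pm$ solve $v_t=\Delta v+p\vp_\pm^{p-1}v$, $v(0)=1$. The function $\vp_\pm^p$ is a subsolution of this equation. For $d\ge0$ we have $f(\vp+d)-f(\vp)\ge p\vp_+^{p-1}d$, so $u^\lambda-\vp\ge\lambda v^+$ for $\lambda>0$. Likewise $\vp-u^{-\lambda}\ge\lambda v^-$. Taking $\lambda=s/(2K)$, we get
\begin{equation}\label{vpm}
c\,\vp_\pm^p\le v^\pm\le Cs^{-p\beta}.
\end{equation}

Let $\tilde u$ be a limit of rescalings $r_j^{2\beta}\vp(x_j+r_jx,T_0+r_j^2t)$, with arbitrary $x_j$ and $r_j\to0$. Let $w$ be a limit point, as $\tau\to-\infty$, of the rescaled function of $\tilde u$ at $(0,0)$. Since the energy is monotone and bounded, $w$ is a bounded stationary solution of \eqref{eqw}. The bounds \eqref{vpm} are invariant under the scaling and pass to both limits. We obtain a bounded solution on $\R^n\times\R$ of
\[
g_\tau=(A-p\beta+pw_+^{p-1})g,\qquad g\ge cw_+^p .
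\]
In the sense of distributions,
\[
(A-p\beta+pw_+^{p-1})w_+^p\ge p(p-1){\bf 1}_{\{w>0\}}w^{p-2}|\nabla w|^2 .
\]
Therefore $\frac d{d\tau}\int gw_+^p\rho\,dz\ge c\int w_+^{2p-2}|\nabla w|^2\rho\,dz$. Since $g$ is bounded, $w_+$ is constant. In the same way $w_-$ is constant. Proposition \ref{liou} now gives $|\tilde u(0,-1)|\le\kappa$. As $x_j$ and $r_j$ were arbitrary, $\vp_0\in\cO$.
\end{proof}

\begin{pro}\label{gat}
Let $T_0<\infty$. Then $T$ is G\^ateaux differentiable at $\vp_0$ if and only if $\vp_0\in\cS$. In this case $DT(\vp_0)=-\ell_{\xi(\vp_0)}$.
\end{pro}
\begin{proof}
Either condition implies $\vp_0\in\cO$, by Propositions \ref{lip} and \ref{unif}. Proposition \ref{expand} (iii) gives
\[
\lim_{\lambda\downarrow0}\frac{T(\vp_0+\lambda h)-T_0}\lambda=-\limsup_{U_*(x)\to0}\ell_x(h),
\]
where points with $U_*(x)=0$ are included. So $T$ is G\^ateaux differentiable exactly when $\ell_x(h)$ has a limit as $U_*(x)\to0$, for every $h\in X$. This holds under (c1), since $\ell_x(h)$ is continuous in $x$ near $\xi$.

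Conversely, assume that these limits exist. Suppose that $U_*(x_j)\to0$ and $|x_j|\to\infty$. We may assume that the balls of radius $j+1$ about $x_j$ are disjoint. Choose $h\in X$ which, on the ball of radius $j$ about $x_j$, equals $1$ for even $j$ and $0$ for odd $j$. By \eqref{local}, $\ell_{x_j}(h)$ has no limit, a contradiction. So $U_*$ is bounded away from zero near infinity, and it has a zero.

Suppose that it has two zeros $a\ne a'$. Take $\chi\in C_c^\infty$ with $\chi(a)=1$ and $\chi(a')=0$, and let $t_1$ be close to $T_0$. By Lemma \ref{lemV}, the solution of $Lv=0$ with $v(t_1)=\psi(t_1)\chi$ satisfies $\|V(t)-\chi\|_\infty\le\frac18$ for $t\ge t_1$. By Lemmas \ref{dense} and \ref{lemV}, there is $h$ with $\|v_h(t)/\psi(t)-\chi\|_\infty\le\frac14$ for $t\ge t_1$. Then $|\ell_a(h)|>|\ell_{a'}(h)|$, again a contradiction. Hence (c1) holds.
\end{proof}

\subsection{Splitting of a degenerate point}
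\begin{pro}\label{split}
If $\cS$ contains a neighborhood of $\vp_0$, then $\vp_0\in\cN$.
\end{pro}
\begin{proof}
We may assume that $\cU\subset\cS$, $\xi(\vp_0)=0$ and $\Phi\to\kappa$. Let $\Pi$ be the projection associated with $\Phi$, and suppose that $\Pi\ee=0$ for a unit vector $\ee$.

By Proposition \ref{expand} (i), $\xi$ is continuous on $\cU$. By (ii), after shrinking $\cU$, the functions $w[u_0]=w_{\xi(u_0),T(u_0)}$ tend to $+\kappa$ in $L^2_\rho$ uniformly on $\cU$. Fix a small $\ep>0$, and then a large $\tau_0$. A difference $d=w[u_0]-w[u_0']$ is bounded. So Lemma \ref{cone} (i), with $l=1$ and $\delta=\ep^2$, gives
\begin{equation}\label{cs}
\|\pi_{\le1}d(\tau)\|\le\ep\|\pi_{>1}d(\tau)\|\qquad(\tau\ge\tau_0,\ u_0,u_0'\in\cU).
\end{equation}

Let $g_h(z)=e^{-\beta\tau_0}v_h(e^{-\tau_0/2}z,T_0-e^{-\tau_0})$. By Lemma \ref{flow}, the map $(u_0,a,S)\mapsto w_{a,S}(\tau_0)\in X$ is $C^1$. At $(\vp_0,0,T_0)$ its derivative in $u_0$ is $h\mapsto g_h$, and its derivative in $S$ is $e^{\tau_0}\zeta(\tau_0)$, with $\zeta$ as in \eqref{modes}. By Lemma \ref{dense} we choose $h_1,\dots,h_n,h_*$ with
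\[
\|g_{h_i}-z_i\|_4\le\ep,\qquad\|g_{h_*}-q_{\ee\otimes\ee}\|_4\le\ep .
\]
Also $\|\zeta(\tau_0)-\kappa^p\|_4\le\ep$. So $\zeta(\tau_0),g_{h_1},\dots,g_{h_n}$ are linearly independent, and on their span $\mathcal G$
\begin{equation}\label{span}
\|g\|_4\le C(n,p)\|\pi_{\le1}g\| .
\end{equation}
Put $u_0^{\lambda,\mu}=\vp_0+\sum_i\lambda_ih_i+\mu h_*$ for $|\lambda|\le r$ and small $\mu\ge0$.

\emph{Step 1: fixing the blowup point.} Suppose that $\xi(u_0^{\lambda,0})=\xi(u_0^{\lambda',0})$. The corresponding difference satisfies $d(\tau_0)=g+o(\|g\|_4)$ as $r\to0$, where
\[
g=\sum_i(\lambda_i-\lambda_i')g_{h_i}+\bigl(T(u_0^{\lambda,0})-T(u_0^{\lambda',0})\bigr)e^{\tau_0}\zeta(\tau_0)\in\mathcal G .
\]
For small $r$, \eqref{cs} and \eqref{span} force $g=0$. Thus $\lambda\mapsto\xi(u_0^{\lambda,0})$ is continuous and injective on $|\lambda|\le r$. It therefore has degree $\pm1$ at the value $0$. By homotopy, for each small $\mu>0$ there is $\lambda(\mu)$ with $\xi(u_0^{\lambda(\mu),\mu})=0$. By injectivity, $\lambda(\mu)\to0$ as $\mu\to0$.

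Put $w=w[u_0^{\lambda(\mu),\mu}]$ and $d=w-\Phi$. Then $d(\tau_0)=\mu g_{h_*}+g+o(\mu+\|g\|_4)$ as $\mu\to0$, with $g\in\mathcal G$. Since $\|\pi_{\le1}g_{h_*}\|\le\ep$, \eqref{cs} and \eqref{span} give $\|g\|_4\le C\ep\mu$. Hence
\begin{equation}\label{start}
\|d(\tau_0)-\mu q_{\ee\otimes\ee}\|_4\le C(n,p)\,\ep\mu .
\end{equation}

\emph{Step 2: the perturbation does not decay.} The potential in the equation for $d$ satisfies $|P-\frac p\kappa(\Phi-\kappa)|\le C(|\Phi-\kappa|^2+|d|)$. Hence
\[
\|P+\tfrac1{4\tau}q_\Pi\|_4\le C(\tau^{-3/2}+\|d\|_4),
\]
with $C$ independent of $\tau_0$ and $\mu$. By \eqref{cs}, Proposition \ref{slow} with $\nu=0$ applies on every interval $[\tau_0,\tau_1]$ on which $\|d\|_4\le\tau^{-4/3}$. It yields $\|d\|_4\le C\mu$ there. For $\tau\le\mu^{-7/10}$ we have $\tau^{-4/3}\ge\mu^{14/15}>C\mu$. By continuity we may therefore take $\tau_1=\mu^{-7/10}$. At $\tau_2=\tau_1/2$, Proposition \ref{slow} and \eqref{start} give
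\[
\|d(\tau_2)-q_D\|=o(\mu),\qquad\ee\cdot D\ee\ge(1-C\ep-C\tau_0^{-1/3})\mu\ge\tfrac12\mu .
\]

\emph{Step 3: contradiction.} We have $\tau_2^{-3/2}=O(\mu^{21/20})$ and $\ee\cdot\Pi\ee=0$. By Proposition \ref{class} and \eqref{wick},
\[
\int(w(z+\ee,\tau_2)-\kappa)\rho\,dz=\ee\cdot D\ee+o(\mu)>0
\]
for small $\mu$. The function $\hat w(z,\tau)=w(z+e^{(\tau-\tau_2)/2}\ee,\tau)$ solves \eqref{eqw}, and $|\hat w|\le\kappa+\ep_0$ for all $\tau\ge\tau_2$. Since $N\ge0$, \eqref{eqW} shows that $m=\int(\hat w-\kappa)\rho\,dz$ satisfies $m'\ge m$. As $m(\tau_2)>0$, the function $m$ is unbounded, which is impossible. Hence $\Pi=I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Proposition \ref{gat} gives the first assertion and the equivalence of (B) and (C). Theorem \ref{thm2} and Proposition \ref{split} give the equivalence of (A) and (B).

If $\vp_0\in\cS\setminus\cN$, there are data $u_0\notin\cS$ arbitrarily close to $\vp_0$. They belong to $\cO$, so they violate (c1). By Proposition \ref{expand} (i), their functions $U_*$ are bounded away from zero outside a small ball about $\xi(\vp_0)$. Hence $U_*$ has at least two zeros.
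\end{proof}

\section{Proof of Theorem \ref{thm4}}
\emph{Step 1: a positive datum in $\cN$.} Let $u_0=1+\ep e^{-|x|^2}$ with $\ep>0$ small. Then $u\ge1$ and $u_t\ge\frac12$. By comparison, $T(u_0+\lambda)\ge T(u_0)-2|\lambda|$ for small $\lambda$. So $u_0\in\cO$ by Proposition \ref{lip}. Since $u$ is radially decreasing, $0$ is a blowup point, and $w=w_{0,T(u_0)}\to\kappa$.

The function $g=-\pa_1w$ is positive for $z_1>0$. It solves $g_\tau=(A+\frac12+P)g$, with $P\to0$ locally uniformly. The first Dirichlet eigenvalue of $-A$ in $\{|z|<R,\ z_1>0\}$ tends to $\frac12$ as $R\to\infty$. Comparison with the first eigenfunction gives $\|g\|\ge ce^{-\tau/4}$. Hence $\Pi\ne0$ in Proposition \ref{class}, and $\Pi=I$ by symmetry. Lemma \ref{upper} and the radial monotonicity give (c1). Thus $u_0\in\cN$.

\emph{Step 2: a datum vanishing on a ball.} Fix $t_1\in(0,T(u_0))$. Let $0\le\vp_0\le u_0$, with $\vp_0=0$ for $|x|\le2r$ and $\vp_0=u_0$ for $|x|\ge3r$. As $r\to0$, $\vp(t_1)\to u(t_1)$ in $X$. For small $r$, Theorem \ref{thm2} shows that $\vp(t_1)\in\cN$, hence $\vp_0\in\cN$, and that $T$ is analytic near $\vp(t_1)$.

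By Proposition \ref{gat}, $-DT$ is a positive functional at each point near $\vp(t_1)$. By \eqref{local} and continuity, there is a compactly supported $h\ge0$ with $-DT[h]\ge1$ at all these points.

Let $u^\lambda$ have the datum $\vp_0+\lambda$, and put $\mathsf T(\lambda)=T(\vp_0+\lambda)=t_1+T(u^\lambda(t_1))$. On $[0,t_1]$ we regard $u^\lambda$ as a solution of the linear equation with the bounded nonnegative potential $|u^\lambda|^{p-1}$. The contribution of $\vp_0$ is $O(e^{-c/t})$ for $|x|\le r$. Hence
\begin{equation}\label{small}
\tfrac12\le u^\lambda/\lambda\le C\qquad\text{for }|x|\le r,\ 0\le t\le c/|\log|\lambda|| .
\end{equation}

\emph{Step 3: $p$ is not an integer.} Let $k<p<k+1$ and $\lambda>0$. The derivatives $\pa_\lambda^ju^\lambda$, $j\le k$, are bounded on $[0,t_1]$ uniformly in $\lambda$. The function $y=\pa_\lambda^{k+1}u^\lambda$ satisfies $y(0)=0$ and
\[
Ly=p(p-1)\cdots(p-k)\,(u^\lambda)^{p-k-1}(\pa_\lambda u^\lambda)^{k+1}+O(1).
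\]
The first term is positive, and $\pa_\lambda u^\lambda\ge1$. By \eqref{small}, $y(t_1)\ge c\lambda^{p-k-1}|\log\lambda|^{-1}h-C$. Since $\mathsf T^{(k+1)}=DT[y(t_1)]+O(1)$, we obtain, for small $\lambda$,
\[
|\mathsf T^{(k)}(2\lambda)-\mathsf T^{(k)}(\lambda)|\ge c\lambda^{p-k}/|\log\lambda| .
\]
So $\mathsf T$ is not of class $\cC^q$ for any $q>p$.

\emph{Step 4: $p$ is an even integer.} Let $\hat u^\lambda$ solve $u_t=\Delta u+u^p$ on $[0,t_1]$ with the datum $\vp_0+\lambda$. Then $\hat{\mathsf T}(\lambda)=t_1+T(\hat u^\lambda(t_1))$ is analytic, and it equals $\mathsf T(\lambda)$ for $\lambda\ge0$. For $\lambda<0$, the difference $\hat u^\lambda-u^\lambda$ solves a heat equation with a bounded potential, zero datum and the source $2(u^\lambda_-)^p$. By \eqref{small}, it is at least $c|\lambda|^p|\log|\lambda||^{-1}h$ at $t_1$. Hence
\[
\mathsf T(\lambda)-\hat{\mathsf T}(\lambda)\ge c|\lambda|^p/|\log|\lambda||\qquad(\lambda<0).
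\]
If $\mathsf T$ were of class $\cC^q$ with $q>p$, this difference would be $O(|\lambda|^q)$ by Taylor's formula. This contradiction completes the proof. \qed

\appendix
\section{Asymptotics near the constant solution}\label{appA}
For $W=w-\kappa$ we write $\pi_2W=-\frac\kappa{4p}q_B$, and $|B|$ is the operator norm of $B$.

\begin{lem}\label{neutral}
Let $w$ be a bounded solution of \eqref{eqw} on a half-line, with $\|W\|\to0$ as $|\tau|\to\infty$. Then either $\|W\|\le Ce^{-3|\tau|/8}$, or for large $|\tau|$ we have $B\ne0$ and
\[
\|W\|_8\le C|B|,\qquad\|W-\pi_2W\|\le C|B|^2,\qquad B'=-B^2+O(|B|^3).
\]
In the second case the eigenvalues $\lambda_1\le\dots\le\lambda_n$ of $B$ satisfy $\lambda_i'=-\lambda_i^2+O(|B|^3)$ almost everywhere, and $\lambda_1+\lambda_n$ is strictly decreasing.
\end{lem}
\begin{proof}
Apply Lemma \ref{cone} to $W$ with $(l,\delta,\omega)=(1,\frac14,\frac38)$ and $(2,4,-\frac38)$. Suppose that the exponential bound fails. Since $W$ is bounded, we get $W\ne0$ and $Q_1^{1/4}\le0\le Q_2^4$ for large $|\tau|$. These inequalities give $\|W\|\le2\|\pi_2W\|$.

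Hence $|B'|\le C|B|$, and \eqref{smooth} gives $\|W\|_8\le C|B|$. Thus $\|N\|+|B'|\le C|B|^2$, and in particular $|B'|=o(|B|)$. Variation of constants for $\pi_{\le1}W$ and $\pi_{>2}W$ now gives $\|W-\pi_2W\|\le C|B|^2$. The equation for $B$ follows from \eqref{eqW} and \eqref{wick}, and the equations for $\lambda_i$ follow from Weyl's inequality. Finally $\lambda_1^2+\lambda_n^2\ge|B|^2$, so $(\lambda_1+\lambda_n)'<0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{class}]
In the first case of Lemma \ref{neutral}, take $\Pi=0$ and use \eqref{smooth}. In the second case $\lambda_1+\lambda_n$ decreases to $0$, so $|B|=\lambda_n$. Then $(1/\lambda_n)'\to1$, and $\tau\lambda_n\to1$. The bounded matrix $K=\tau B$ satisfies
\[
\tau K'=K-K^2+O(\tau^{-1}),
\]
and so does each of its eigenvalues. In the variable $\log\tau$, the equilibria $0$ and $1$ of the scalar equation are hyperbolic with exponents $\pm1$. Hence each eigenvalue tends to $0$ or $1$, with an error $O(\tau^{-1/2})$. Therefore $K'=O(\tau^{-3/2})$, and $K=\Pi+O(\tau^{-1/2})$ for an orthogonal projection $\Pi\ne0$. Thus $\|\Upsilon\|\le C\tau^{-3/2}$. Since $\|\Upsilon_\tau-(A+1)\Upsilon\|_4\le C\tau^{-2}$, \eqref{smooth} completes the proof.
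\end{proof}

\begin{proof}[Proof of Proposition \ref{liou}]
We first show that for small $\ep_0$ all stationary solutions with $|w|\le\kappa+\ep_0$ are constant. Otherwise nonconstant ones $w_j$ converge to a stationary solution with $|w|\le\kappa$. The identity $\|\nabla w\|^2+\beta\|w\|^2=\|w\|_{p+1}^{p+1}$ shows that $w$ is $0$ or $\pm\kappa$. If $w=0$, the same identity and \eqref{form} give $w_j=0$ for large $j$. If $w=\kappa$, then $W=w_j-\kappa$ satisfies $\|W\|_8\le C\|W\|$ by \eqref{smooth}. From $(A+1)W=-N$ we get $\|W-\pi_2W\|\le C\|W\|^2$ and $\pi_2N=0$. By \eqref{wick}, $|B|^2\le C\|W\|^3$, so $W=0$ for large $j$. The case $w=-\kappa$ is symmetric. This proves the claim.

Now let $w=w_{0,0}$. Its limit points as $\tau\to-\infty$ form a connected set of stationary solutions, and by (ii) they are constant. So $w$ tends to $0$ or $\pm\kappa$. If the limit is $0$, then \eqref{form} shows that $\|w\|$ is nonincreasing for large $-\tau$, and $w=0$. Assume that the limit is $\kappa$. If $t_1=0$, then $E[w_{a,0}]\le E[\kappa]$ for all $a$, and \eqref{crit} gives $\|w_{a,0}\|\le\kappa$. In both cases of (i), therefore,
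\begin{equation}\label{mean}
\int W(z+a,\tau)\rho\,dz\le0\qquad\text{for all }a,\tau .
\end{equation}

Suppose that the second case of Lemma \ref{neutral} holds. Then $\lambda_1+\lambda_n$ decreases from $0$, so $\lambda_1=-|B|$. For a corresponding unit eigenvector $a$, the integral in \eqref{mean} equals $\frac\kappa{4p}|B|+O(|B|^2)>0$, a contradiction.

Hence $\|W\|\le Ce^{3\tau/8}$, and $\|N\|\le Ce^{3\tau/4}$ by \eqref{smooth}. Variation of constants gives $W=e^{\tau/2}\,a_0\cdot z+O(e^{3\tau/4})$ in $L^2_\rho$ for some $a_0\in\R^n$. By \eqref{mean}, $a_0=0$. So $g=e^{\tau/2}\pa_iw$ satisfies $\|g\|\le Ce^{5\tau/4}$. This function solves \eqref{lin} with $F=0$ and $\|P\|\to0$. By \eqref{form}, $e^{-9\tau/8}\|g\|$ is nonincreasing for large $-\tau$. Hence $g=0$, and $u$ depends only on $t$. The bound $|u|\le\kappa(-t)^{-\beta}$ follows from $\|w\|\le\kappa$.
\end{proof}

\section{Proof of the uniform ODE estimates}\label{appB}
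\begin{lem}\label{persist}
For $0<\ep\le\ep_0$ there is $R>1$ with the following property. Let $u$ be a solution on $\R^n\times[-R,0)$. Suppose that for $|a|\le R$ and $-R\le t\le-1$,
\[
(-t)^\beta|u(a,t)|\le\kappa+R^{-1},\qquad E[w_{a,0}(-\log(-t))]\le E[\kappa]+R^{-1}.
\]
Then $(-t)^\beta|u(x,t)|\le\kappa+\ep$ for $|x|\le1$ and $-1\le t<0$.
\end{lem}
\begin{proof}
Let $u_j$ be counterexamples with $R=j\to\infty$. In the set $\{-j\le t<0,\ |x|\le1+\frac14\sqrt{-jt}\}$, choose an earliest point $(x_j,t_j)$ where $(-t)^\beta|u_j|=\kappa+\ep$. Then $t_j>-1$. Put
\[
\tilde u_j(x,t)=|t_j|^\beta u_j(x_j+|t_j|^{1/2}x,|t_j|t).
\]
We have $|\tilde u_j(0,-1)|=\kappa+\ep$. Moreover $(-t)^\beta|\tilde u_j|\le\kappa+\ep$ for $-j\le t\le-1$ and $|x|\le\frac14\sqrt j(\sqrt{-t}-1)$. The energies of $\tilde u_j$ centered at $(a,0)$, $|a|\le j/2$, are at most $E[\kappa]+1/j$ for $t\ge-j$. A subsequence converges locally on $\{t<-1\}$. By \eqref{crit} and Fatou's lemma, the limit $\tilde u$ satisfies the assumptions of Proposition \ref{liou}. So $\nabla\tilde u=0$ and $|\tilde u|\le\kappa$.

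Fix a small $r>0$. By \eqref{crit} and the second identity in \eqref{vir}, there are times $t_j'\in[-1-\frac34r^2,-1-\frac12r^2]$ with
\[
\int(|\nabla\tilde u_j|^2+\tilde u_j^2)(x,t_j')\,e^{-|x|^2/4}dx\le C_r .
\]
Consider the quantity in Lemma \ref{epsreg} at $(0,t_j')$. The region $|x|>\Lambda$ contributes at most $C_re^{-\Lambda^2}$. The region $|x|\le\Lambda$ contributes at most $Cr^{4\beta}+o(1)$ as $j\to\infty$. Hence that lemma applies, and $\tilde u_j$ is uniformly bounded for $|x|\le r$, $-1-r^2/4\le t\le-1$. By equicontinuity $\limsup|\tilde u_j(0,-1)|\le\kappa$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{unif}]
\emph{Step 1: $\cS\subset\cO$.} Let $\vp_0\in\cS$ with $\xi=0$. In Lemma \ref{epsreg} take $r^2=\vartheta(T_0-t_0)$ with $\vartheta$ small, and $x_0=z_0\sqrt{T_0-t_0}$. By (c2), the quantity there tends to $C\vartheta^{2\beta}$ as $t_0\to T_0$, uniformly for bounded $z_0$. So $\Phi$ is locally bounded as $\tau\to\infty$, and $\Phi\to\pm\kappa$ locally uniformly.

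Given $R$, choose $\tau_1$ with $E[\Phi(\tau_1)]<E[\kappa]+1/R$. By continuity and monotonicity, the same bound holds for all centers near $0$ and all $\tau\ge\tau_1$. Hence Lemma \ref{persist} applies to $\vp$ at a sufficiently small scale, for each $\ep$. Together with (c1), this gives $\vp_0\in\cO$.

\emph{Step 2: the first bound in \eqref{ode}.} Let $\vp_0\in\cO$. By Proposition \ref{liou}, every limit of rescalings of $\vp$ at points $(x_j,T_0)$ is independent of $x$. So $\|\nabla\Phi(\tau)\|_\infty\to0$, and $\sup_aE[w_{a,T_0}(\tau)]\le E[\kappa]+o(1)$.

Take $R$ from Lemma \ref{persist} with $\ep=\ep_0$. For a small $r$, the functions $r^{2\beta}\vp(a+rx,T_0+r^2t)$, $a\in\R^n$, satisfy its assumptions with the error $1/(2R)$ in place of $1/R$. Choose a small $\delta<r^2/4$, and put $S=\min\{T(u_0),T_0+\delta\}$. For $u_0$ near $\vp_0$ we have $|S-T_0|\le\delta$. By continuous dependence, the functions $r^{2\beta}u(a+rx,S+r^2t)$ satisfy the assumptions as well. Hence
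\[
\|u(t)\|_\infty\le(\kappa+\ep_0)(S-t)^{-\beta}\qquad(S-r^2\le t<S).
\]
If $S=T_0+\delta$ for data arbitrarily close to $\vp_0$, then $\vp$ would be bounded. So $S=T(u_0)$ on a small ball $\cU$. We take $t_*=T_0-r^2/2$.

\emph{Step 3: the second bound.} Interior estimates give $J[u]\le Cs^{-\beta}$. Suppose that the bound fails for some $\ep\in(0,\frac12)$. Then there are solutions $u_j$ with data in $\cU$ and blowup times $T_j$, points $x_j$, and first times $t_j>t_*$ such that $J[u_j]=\ep|u_j|+j$ at $(x_j,t_j)$. Denote this value by $r_j^{-2\beta}$, and put
\[
\tilde u_j(x,t)=r_j^{2\beta}u_j(x_j+r_jx,T_j+r_j^2t),\qquad\tilde t_j=(t_j-T_j)/r_j^2\in[-C,0).
\]
Then $J[\tilde u_j](0,\tilde t_j)=1$ and $|\tilde u_j(0,\tilde t_j)|\le1/\ep$. At $x=0$ and for $t\le\tilde t_j$ we have $J[\tilde u_j]\le\ep|\tilde u_j|+1$. So $|\tilde u_j(0,t)|$ increases whenever it exceeds $2$. Hence $|\tilde u_j(0,t)|\le1/\ep$ for all $t\le\tilde t_j$.

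By Proposition \ref{liou}, a subsequence converges on $\{t<0\}$ to a function $\tilde u(t)$. Thus $J[\tilde u_j]\to0$ locally uniformly there. This forces $\tilde t_j\to0$, and then $|\tilde u|\le1/\ep$. Apply Lemma \ref{epsreg} with $t_0=-r^2$ and $r$ small. It bounds $\tilde u_j$ uniformly for $|x|\le r$, $-r^2/2\le t<0$. So the functions $J[\tilde u_j](0,\cdot)$ are equicontinuous up to $t=0$. This gives $J[\tilde u_j](0,\tilde t_j)\to0$, a contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{An} S. Angenent, Nonlinear analytic semiflows, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 91--107.
\bibitem{BK} J. Bricmont, A. Kupiainen, Universality in blow-up for nonlinear heat equations, Nonlinearity 7 (1994), 539--575.
\bibitem{CR} M. Chaves, J. D. Rossi, Regularity results for the blow-up time as a function of the initial data, Differential Integral Equations 17 (2004), 1263--1271.
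\bibitem{CDS} K. Choi, P. Daskalopoulos, N. Sesum, Formation and structural stability of nondegenerate neckpinches, arXiv:2609.08112.
\bibitem{CDZ} K.-S. Chou, S.-Z. Du, G.-F. Zheng, On partial regularity of the borderline solution of semilinear parabolic problems, Calc. Var. Partial Differential Equations 30 (2007), 251--275.
\bibitem{CMR} C. Collot, F. Merle, P. Rapha\"el, Stability of ODE blow-up for the energy critical semilinear heat equation, C. R. Math. Acad. Sci. Paris 355 (2017), 65--79.
\bibitem{FMZ} C. Fermanian Kammerer, F. Merle, H. Zaag, Stability of the blow-up profile of non-linear heat equations from the dynamical system point of view, Math. Ann. 317 (2000), 347--387.
\bibitem{FZ} C. Fermanian Kammerer, H. Zaag, Boundedness up to blow-up of the difference between two solutions to a semilinear heat equation, Nonlinearity 13 (2000), 1189--1216.
\bibitem{FK} S. Filippas, R. V. Kohn, Refined asymptotics for the blowup of $u_t-\Delta u=u^p$, Comm. Pure Appl. Math. 45 (1992), 821--869.
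\bibitem{FM} A. Friedman, B. McLeod, Blow-up of positive solutions of semilinear heat equations, Indiana Univ. Math. J. 34 (1985), 425--447.
\bibitem{GK} Y. Giga, R. V. Kohn, Asymptotically self-similar blow-up of semilinear heat equations, Comm. Pure Appl. Math. 38 (1985), 297--319; Characterizing blowup using similarity variables, Indiana Univ. Math. J. 36 (1987), 1--40; Nondegeneracy of blowup for semilinear heat equations, Comm. Pure Appl. Math. 42 (1989), 845--884.
\bibitem{GMS} Y. Giga, S. Matsui, S. Sasayama, Blow up rate for semilinear heat equations with subcritical nonlinearity, Indiana Univ. Math. J. 53 (2004), 483--514.
\bibitem{GRZ} P. Groisman, J. D. Rossi, H. Zaag, On the dependence of the blow-up time with respect to the initial data in a semilinear parabolic problem, Comm. Partial Differential Equations 28 (2003), 737--744.
\bibitem{H} J. Harada, Stability of nondegenerate ODE type blowup for the Fujita type heat equation, arXiv:2406.14218.
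\bibitem{HV} M. A. Herrero, J. J. L. Vel\'azquez, Generic behaviour of one-dimensional blow up patterns, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 19 (1992), 381--450.
\bibitem{LM} J.-L. Lions, B. Malgrange, Sur l'unicit\'e r\'etrograde dans les probl\`emes mixtes paraboliques, Math. Scand. 8 (1960), 277--286.
\bibitem{M} F. Merle, Solution of a nonlinear heat equation with arbitrarily given blow-up points, Comm. Pure Appl. Math. 45 (1992), 263--300.
\bibitem{MZ97} F. Merle, H. Zaag, Stability of the blow-up profile for equations of the type $u_t=\Delta u+|u|^{p-1}u$, Duke Math. J. 86 (1997), 143--195.
\bibitem{MZ} F. Merle, H. Zaag, Optimal estimates for blowup rate and behavior for nonlinear heat equations, Comm. Pure Appl. Math. 51 (1998), 139--196; A Liouville theorem for vector-valued nonlinear heat equations and applications, Math. Ann. 316 (2000), 103--137.
\bibitem{N} E. Nelson, The free Markoff field, J. Funct. Anal. 12 (1973), 211--227.
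\bibitem{Q} P. Quittner, Continuity of the blow-up time and a priori bounds for solutions in superlinear parabolic problems, Houston J. Math. 29 (2003), 757--799.
\bibitem{Sz} G. Sz\'ekelyhidi, Nondegenerate neck pinches along the mean curvature flow, arXiv:2603.11022.
\bibitem{V} J. J. L. Vel\'azquez, Classification of singularities for blowing up solutions in higher dimensions, Trans. Amer. Math. Soc. 338 (1993), 441--464.
\bibitem{WWW0} K. Wang, J. Wei, K. Wu, F-stability, entropy and energy gap for supercritical Fujita equation, arXiv:2407.20035.
\bibitem{WWW} K. Wang, J. Wei, K. Wu, A Liouville theorem for supercritical Fujita equation and its applications, arXiv:2501.03574.
\end{thebibliography}

\end{document}
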